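\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ld}{Ld}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Chains of centralizers]{Chains of centralizers in domains of finite Gelfand-Kirillov dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finitely generated domain of Gelfand-Kirillov dimension $d$. Bell showed that the centralizer of an element that is transcendental over the extended centre of $A$ has dimension at most $d-1$. We show that this drop can be iterated inside the quotient division algebra: $r$ successive centralizers give the sharp bound $d-r$, both for subalgebras of $A$ and for subfields. This proves Zhang's conjecture on chains of division subalgebras for chains of centralizers of finite sets. When $d<4$, we deduce that the centralizer of such an element in the whole quotient division algebra is locally PI, over any field and with no noetherian hypothesis. Over an algebraically closed field it is PI if $A$ has cubic growth or is connected graded.
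\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and let $A$ be a $K$-algebra generated by a finite-dimensional subspace $V$ that contains $1$. The Gelfand-Kirillov dimension (GK dimension) of $A$ is
\[ \GK(A)=\limsup_{n\to\infty}\frac{\log \dim V^n}{\log n}. \]
For an arbitrary algebra one takes the supremum over its finitely generated subalgebras; see \cite{KL}. A domain $A$ of finite GK dimension has a quotient division algebra $Q(A)$. We write $Z(R)$ for the centre of a ring $R$, and $C(S;R)$ for the centralizer in $R$ of a set or an element $S$. An algebra is \emph{locally PI} if each of its finitely generated subalgebras satisfies a polynomial identity.

Centralizers in domains of GK dimension $2$ were studied by Bell and Small \cite{BS} and by Smoktunowicz \cite{Sm2}. For a finitely generated domain $A$ of any finite GK dimension $d$, Bell \cite{B1} proved that
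\[ \GK(C(a;A))\le d-1 \]
whenever $a\in A$ is not algebraic over $Z(Q(A))$. He deduced that $C(a;A)$ is PI if $A$ is a noetherian complex algebra with $d=3$, and raised the problem of removing the hypotheses ``noetherian'' and ``complex''. He later proved Small's conjecture that subfields of $Q(A)$ have transcendence degree at most $d-1$ when $A$ is not PI \cite{B3}.

One expects such drops in dimension to add up along a chain. Zhang \cite[Conjecture 8.4]{Z} conjectured that $m\le d$ whenever
\begin{equation}\label{eq:zhang}
K=D_0\subseteq D_1\subseteq\cdots\subseteq D_m\subseteq Q(A)
\end{equation}
are finitely generated division algebras, each of infinite left dimension over the preceding one. Bell \cite{B2} proved this for $d<3$. The theorem of \cite{B1} cannot simply be iterated, since $C(a;A)$ need not be an order in $C(a;Q(A))$. For instance, if $A$ is the enveloping algebra of the complex Lie algebra with $[h,x]=x$, $[h,y]=y$, $[x,y]=0$, then $C(h;A)=\mathbb C[h]$, while $C(h;Q(A))$ contains $xy^{-1}$. The estimates in \cite{B2,B3} do not iterate either, because they use multiplication on both sides; the need for one-sided estimates is pointed out in \cite[Section 3]{B2}.

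We give a one-sided estimate for centralizers. For division subalgebras $E\subseteq F$ of a division algebra $D$, we write
\[ E\prec F \]
if there are a finite set $S\subseteq D$ commuting with $E$ and a finitely generated subalgebra $R\subseteq F$ that spans an infinite-dimensional left vector space over $C(S;D)$. The basic example (Lemma \ref{lem:example}) is
\[ C(a;F)\prec F, \]
where $F$ is any finitely generated division subalgebra and $a\in F$ is not algebraic over $Z(F)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $K$ be a field and let $A$ be a finitely generated $K$-algebra that is a domain of GK dimension $d<\infty$. Let $r\ge0$ and let
\[ E=E_r\prec E_{r-1}\prec\cdots\prec E_0 \]
be division subalgebras of $Q(A)$. Then:
\begin{enumerate}
\item $\GK(A\cap E)\le d-r$;
\item every subfield $L\supseteq K$ of $E$ satisfies $\trdeg_K L\le d-r$;
\item if $E$ is not locally PI, then $\trdeg_K Z(E)\le d-r-2$;
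\item if $A$ has growth $O(n^d)$ and equality holds in {\rm(2)}, then $E$ is finite-dimensional as a left $L$-vector space, and in particular is PI.
\end{enumerate}
\end{thm}

The bounds in (1)--(3) are attained for every $r$. Part (1), for the chain $C(a;Q(A))\prec Q(A)$, is the main theorem of \cite{B1}. Part (2) is due to Zhang \cite{Z} for $r=0$ and follows from \cite{B3} for $r=1$. For $r=0$, part (3) is a form of the inequality of Smith and Zhang \cite{SZ}.

\begin{cor}\label{cor:zhang}
Zhang's conjecture holds for every chain \eqref{eq:zhang} in which, for each $i\ge2$, the algebra $D_{i-1}$ is either the centralizer in $D_i$ of a finite subset of $D_i$ or the centralizer in $Q(A)$ of a finite subset of $Q(A)$.
\end{cor}

In low dimension we obtain the following result. An algebra is \emph{stably noetherian} if it remains noetherian under every extension of the base field.

\begin{thm}\label{thm:low}
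Let $K$ be a field and let $A$ be a finitely generated $K$-algebra that is a domain of GK dimension less than $4$. If $a\in Q(A)$ is not algebraic over $Z(Q(A))$, then $C(a;Q(A))$ is locally PI. It is PI in each of the following cases:
\begin{enumerate}
\item[(i)] $K$ is algebraically closed and $A$ has growth $O(n^3)$;
\item[(ii)] $K$ is algebraically closed and there is a valuation $\nu:Q(A)^\times\to\mathbb Z$, trivial on $K$, with $\nu(a)\ne0$; in this case the PI degree is at most $|\nu(a)|$;
\item[(iii)] $A$ is stably noetherian.
\end{enumerate}
\end{thm}

Case (ii) applies, with $\nu=-\deg$, when $a\in A$ and $A$ has an $\mathbb N$-filtration whose associated graded ring is a connected graded domain. Finitely generated noetherian complex algebras are stably noetherian \cite{B4}, so case (iii) contains the second theorem of \cite{B1}.

\section{Proofs}

Throughout, $D$ is a division $K$-algebra, and all subalgebras and subfields contain $K$. The letters $U,V,W,X,Y$ denote finite-dimensional $K$-vector spaces, and $|X|=\dim_KX$. A \emph{subframe} is a finite-dimensional subspace containing $1$. For a subframe $V$ of $D$ and $W\subseteq D$, put
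\[ \partial_VW=|WV|-|W|. \]
This does not decrease when $V$ is enlarged. If $X$ lies in a right vector space over a division algebra $E$, put $\rk_EX=\dim_E XE$.

We first collect some facts about products of elements of a subframe. The use of generic products comes from Smoktunowicz \cite{Sm1}, and the first estimate below is essentially in \cite[Section 2]{B2}.

\begin{lem}\label{lem:cost}
Let $V$ be a subframe of $D$ and let $v_1,\dots,v_{m-1},w_1,\dots,w_{m-1}\in V$. For $0\le i<m$ put $p_i=v_1\cdots v_i$ and $u_i=w_i\cdots w_1$. Given $W\subseteq D$, let
\[ Y=\{y\in W: yp_i\in W\text{ for all }i\},\qquad W'=\sum_l Wu_l. \]
Then $Y\subseteq W\subseteq W'$ and $Yp_iu_l\subseteq W'$ for all $i,l$. Both $|W|-|Y|$ and $|W'|-|W|$ are at most $(m-1)\partial_VW$.
\end{lem}

\begin{proof}
Let $Y_i$ consist of the $y\in W$ with $yp_0,\dots,yp_i\in W$. Then $Y_{i+1}$ is the kernel of the map $Y_i\to WV/W$ induced by $y\mapsto yp_iv_{i+1}$. This gives the first bound. For the second, write $WV=W\oplus X$. Then $Wu_{l+1}=Ww_{l+1}u_l\subseteq Wu_l+Xu_l$, so each new summand of $W'$ adds at most $|X|=\partial_VW$ to the dimension.
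\end{proof}

\begin{lem}\label{lem:path}
Suppose that $K$ is infinite. Let $E$ be a division $K$-algebra, let $M$ be a $(D,E)$-bimodule on which $K$ acts centrally, and let $\xi\in M$. Let $V$ be a subframe of $D$ with $\dim_E K\langle V\rangle\xi E\ge m\ge1$. Then there are $v_1,\dots,v_{m-1}\in V$ such that
\[ \xi,\quad v_1\xi,\quad v_1v_2\xi,\quad\dots,\quad v_1\cdots v_{m-1}\xi \]
are right linearly independent over $E$.
\end{lem}

\begin{proof}
Call a subset of a finite-dimensional $K$-space \emph{generic} if it is nonempty and contains all but finitely many points of each affine line that it meets. Two generic sets have generic intersection, as one sees by joining a point of each by a line. Inverse images of generic sets under linear surjections are generic. A polynomial map that vanishes on a generic set vanishes identically.

If $f_1,\dots,f_s$ are polynomial maps into $M$, then the set where their values are independent over $E$ is empty or generic. Indeed, restrict to a line with parameter $t$ on which the values are independent at $t=0$. Composing with a suitable $E$-linear map $M\to E^s$ gives a square matrix over $E[t]$ that is invertible at $t=0$. Elementary row operations over $E[t]$ make it triangular with nonzero diagonal entries, and these entries have only finitely many zeros in $K$.

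Call $(v_1,\dots,v_{s-1})$ \emph{good} if the $s$ vectors $v_1\cdots v_i\xi$, $0\le i<s$, are independent. The empty tuple is good. If the lemma fails, then for some $s<m$ there is a good $(s-1)$-tuple but no good $s$-tuple. Choose $j$ with $\rk_EV^j\xi>s$. Let $G$ be the set of tuples $(v_1,\dots,v_{s-1+j})$ such that $(v_{i+1},\dots,v_{i+s-1})$ is good for $0\le i<j$. By the above, $G$ is generic.

Take a tuple in $G$ and put $p_i=v_1\cdots v_i$. Since $(v_{i+1},\dots,v_{i+s})$ is not good, its last vector lies in the span of the earlier ones. Multiplying by $p_i$ gives
\[ p_{i+s}\xi\in p_i\xi E+\cdots+p_{i+s-1}\xi E\qquad(0\le i<j). \]
Hence $p_{s-1+j}\xi$ lies in $N=p_0\xi E+\cdots+p_{s-1}\xi E$. Now keep $v_1,\dots,v_{s-1}$, and thus $N$, fixed. The choices of the last $j$ entries that give a tuple in $G$ form a generic set, on which the multilinear map $(v_s,\dots,v_{s-1+j})\mapsto p_{s-1+j}\xi+N$ vanishes. So $p_{s-1}V^j\xi\subseteq N$. Left multiplication by $p_{s-1}\neq0$ is injective and $E$-linear, so $\rk_EV^j\xi\le s$, a contradiction.
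\end{proof}

The next lemma is due to Smoktunowicz (see \cite[Section 2]{B2}). We include a proof of the form we need.

\begin{lem}\label{lem:gap}
Suppose that $K$ is infinite. Let $V$ be a subframe of $D$ such that $K\langle V\rangle$ is not PI, and let $L$ be a subfield of $D$ commuting with $V$. For each $m$ there are $v_i,w_i\in V$ such that the $m^2$ elements $v_1\cdots v_iw_l\cdots w_1$, $0\le i,l<m$, are linearly independent over $L$.
\end{lem}

\begin{proof}
Let $y_1,\dots,y_q$ span $V$, and order the words in these letters first by length and then lexicographically. Call a word \emph{normal} if its value is not an $L$-linear combination of the values of smaller words. The normal words form an $L$-basis of $L\langle V\rangle$, and every factor of a normal word is normal. The number of normal words of length $n$ is unbounded, since otherwise $L\langle V\rangle$ would have GK dimension at most $1$ over $L$ and would be PI by the Small--Warfield theorem \cite{SW}.

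For $1\le i\le k$, there are two normal words of length $k$ that first differ in position $i$. Otherwise, in a normal word of length $n\ge k$, each letter in positions $i,\dots,n-k+i$ would be determined by the $i-1$ letters before it, and there would be at most $q^{k-1}$ such words.

Fix $k$ and put $z_i=v_1\cdots v_iw_{k-i}\cdots w_1$ for $0\le i\le k$. Form the matrix of the coefficients in $z_0,\dots,z_k$ of the normal words of length $k$. Its entries are polynomials over $L$ in the coordinates of the $v_l$ and $w_l$. We claim that some minor of size $k+1$ is a nonzero polynomial. With indeterminates $t$ and $\gamma_{l,j}$, substitute
\[ v_l=\sum_j\gamma_{l,j}\,t^{jq^{k-l}}y_j,\qquad w_{k+1-l}=\sum_j t^{jq^{k-l}}y_j. \]
For a word $y=y_{j_1}\cdots y_{j_k}$, put $\omega(y)=\sum_l j_lq^{k-l}$ and $f_i(y)=\gamma_{1,j_1}\cdots\gamma_{i,j_i}$. The function $\omega$ is strictly increasing in the lexicographic order. So the coefficient of a normal word $y$ in $z_i$ is $f_i(y)t^{\omega(y)}$ plus terms of higher degree in $t$. The functions $f_0=1,f_1,\dots,f_k$ on normal words are linearly independent, because two words that first differ in position $i$ are separated by $f_i$ but not by $f_0,\dots,f_{i-1}$. Dividing the column of $y$ by $t^{\omega(y)}$ and setting $t=0$ proves the claim.

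As $K$ is infinite, we can choose the $v_l,w_l\in V$ so that such a minor is nonzero for every $k\le2m$. Comparing words of greatest length gives the result.
\end{proof}

Centralizers enter through the following classical Artin--Whaples argument.

\begin{lem}\label{lem:wronski}
Let $S\subseteq D$ and let $\mathbf u\in D^m$ be a column vector. The entries of $\mathbf u$ are left linearly independent over $C(S;D)$ if and only if the columns $p\mathbf u$, $p\in K\langle S\rangle$, span $D^m$ as a right $D$-vector space. In that case they are also left independent over $C(S;D')$ for every division algebra $D'\supseteq D$.
\end{lem}

\begin{proof}
Let $N$ be the left $D$-space of rows $\mathbf c$ with $\mathbf cp\mathbf u=0$ for all $p\in K\langle S\rangle$. The columns span if and only if $N=0$. A left dependence over $C(S;D)$ is a nonzero element of $N$. Conversely, suppose that $N\ne0$, and choose a nonzero $\mathbf c\in N$ of minimal support with one entry equal to $1$. For $s\in S$, the row $\mathbf cs-s\mathbf c$ lies in $N$ and has smaller support, so it is zero. Thus $\mathbf c$ is a dependence over $C(S;D)$. The last assertion holds because columns that span $D^m$ also span $(D')^m$.
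\end{proof}

\begin{lem}\label{lem:example}
Let $E\subseteq F$ be division subalgebras of $D$, with $F$ finitely generated as a division algebra. Suppose that $E=C(S;F)$ with $S\subseteq F$ finite, or that $E=C(S;D)$ with $S\subseteq D$ finite. If $F$ has infinite left dimension over $E$, then $E\prec F$. In particular, $C(a;F)\prec F$ whenever $a\in F$ is not algebraic over $Z(F)$.
\end{lem}

\begin{proof}
Let $R$ be a finitely generated algebra that generates $F$ as a division algebra. If $ER$ were finite-dimensional over $E$, then $\{x\in F:ERx\subseteq ER\}$ would be a division algebra containing $R$, and so $ER=F$. Hence $ER$ is infinite-dimensional. In the second case this says that $E\prec F$, and in the first case the same follows from Lemma \ref{lem:wronski}.

For the last statement, suppose that the entries of $\mathbf u\in F^m$ form a left basis of $F$ over $C(a;F)$. The columns $\mathbf u,a\mathbf u,\dots,a^m\mathbf u$ are right dependent. So there are $f_i\in F$, not all zero, with $\sum_i a^ixf_i=0$ for every $x\in F$. Choose such an identity with the fewest nonzero $f_i$, one of them equal to $1$. For $y\in F$, the identity $\sum_i a^ix(yf_i-f_iy)=0$ is shorter, so every $f_i$ is central. Taking $x=1$ shows that $a$ is algebraic over $Z(F)$.
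\end{proof}

We now define the quantity that we carry along a chain. For a subspace $W$ of a right $E$-vector space and a real number $\tau>0$, let
\[ \phi_E(W,\tau)=\min_{X\subseteq W}\bigl(|W|-|X|+\tau\rk_EX\bigr). \]
The definition is modelled on the Harder--Narasimhan polygon. It is small when most of $W$ lies in an $E$-subspace of small dimension.

\begin{lem}\label{lem:phi}
The function $\phi$ has the following properties.
\begin{enumerate}
\item $\phi_E(W,\tau)$ is nondecreasing in $W$ and in $\tau$, and nonincreasing in $E$.
\item $\min(|W|,\tau)\le\phi_E(W,\tau)\le\tau\rk_EW$.
\item $\phi_E(W^{\oplus m},\tau)\ge m\,\phi_E(W,\tau)$.
\item If $t$ is a central indeterminate and $W\subseteq D$, then $\phi_E(W,\tau)$ is unchanged when $K,D,E,W$ are replaced by $K(t),D(t),E(t),WK(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
For monotonicity in $W$, intersect $X$ with the smaller space. The rest of (1) and (2) is immediate.

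For (3), let $X\subseteq W_1\oplus W_2$, where the ambient $E$-space is also a direct sum. Put $X_1=X\cap W_1$ and let $X_2$ be the projection of $X$ to $W_2$. Then $|X|=|X_1|+|X_2|$ and $\rk_EX\ge\rk_EX_1+\rk_EX_2$. Now use induction on $m$.

For (4), the spaces $XK(t)$ show that $\phi$ does not increase. Conversely, let $X'$ be a $K(t)$-subspace of $WK(t)$. Then $X'\cap W[t]$ is a direct summand of the $K[t]$-module $W[t]$, so its values at $t=0$ form a subspace $X\subseteq W$ with $|X|=\dim_{K(t)}X'$. A dependence over $E(t)$ among elements of $W[t]$ gives a dependence over $E$ among their values at $0$, after clearing denominators and dividing by a power of $t$. Thus $\rk_EX\le\rk_{E(t)}X'$.
\end{proof}

Part (1) of the next lemma is the main new ingredient. It places a twisted copy of $X$ in $D^m$, whose translates by elements of $F$ fill up most of $W^{\oplus m}$.

\begin{lem}\label{lem:key}
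Let $E\subseteq F$ be division subalgebras of $D$, let $Y\subseteq W\subseteq W'\subseteq D$, and let $\tau>0$.
\begin{enumerate}
\item Suppose that $p_1,\dots,p_m\in D$ commute with $E$, that $u_1,\dots,u_m\in F$, and that the matrix $H$ with $(l,i)$ entry $p_iu_l$ is invertible. If $Yp_iu_l\subseteq W'$ for all $i,l$, then
\[ \phi_F(W,m\tau)\le\phi_E(W,\tau)+|W'|-|Y|. \]
\item Suppose that $U\subseteq F$ commutes with $E$, that $\rk_EU=m\ge1$, and that $YU\subseteq W'$. Then for every $\epsilon>0$,
\[ \phi_F(W,\epsilon m\tau)\le\phi_E(W,\tau)+|W|-|Y|+\epsilon|W'|. \]
\end{enumerate}
\end{lem}

\begin{proof}
Choose $X\subseteq Y$ attaining the minimum in $\phi_E(Y,\tau)$. Then
\begin{equation}\label{eq:X}
|Y|-|X|+\tau\rk_EX\le\phi_E(W,\tau).
\end{equation}

(1) Regard $D^m$ as a space of rows, with $F$ acting on the right in each coordinate. The map $\theta(x)=(xp_1,\dots,xp_m)$ is right $E$-linear, and
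\[ (x_1,\dots,x_m)H=\sum_l\theta(x_l)u_l. \]
So $X^*=X^{\oplus m}H$ lies in $\theta(X)F$, and $\rk_FX^*\le\rk_EX$. Also $X^*\subseteq (W')^{\oplus m}$, and $|X^*|=m|X|$ since $H$ is invertible. By Lemma \ref{lem:phi},
\[ m\,\phi_F(W,m\tau)\le\phi_F\bigl((W')^{\oplus m},m\tau\bigr)\le m|W'|-m|X|+m\tau\rk_EX. \]
Divide by $m$ and apply \eqref{eq:X}.

(2) Let $\pi$ be any right $E$-linear map defined on $D$. Comparing the minimizer $X$ with $X\cap\ker\pi$ gives
\[ |\pi(X)|\ge\tau\bigl(\rk_EX-\rk_E(X\cap\ker\pi)\bigr)\ge\tau\rk_E\pi(X). \]
Let $b_1,b_2,\dots$ be a basis of $U$ and let $N_j=\sum_{i\le j}Xb_iE$. The maps $\pi_j:D\to D/N_{j-1}$ induced by $x\mapsto xb_j$ are $E$-linear, so
\[ |XU|\ge\sum_j|\pi_j(X)|\ge\tau\sum_j\dim_E(N_j/N_{j-1})=\tau\rk_E XU. \]
If $x_1,\dots,x_\rho\in X$ form an $F$-basis of $XF$, then the sum $\sum_i x_iUE$ is direct. Hence $\rk_EXU\ge m\rk_FX$, and so $m\tau\rk_FX\le|W'|$. It follows that
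\[ \phi_F(W,\epsilon m\tau)\le|W|-|X|+\epsilon|W'|, \]
and \eqref{eq:X} completes the proof.
\end{proof}

\begin{prop}\label{prop:step}
If $E\prec F$ in $D$, then there is a subframe $V$ of $D$ such that
\[ \phi_F(W,m\tau)\le\phi_E(W,\tau)+2(m-1)\partial_VW \]
for all $W\subseteq D$, all integers $m\ge1$ and all $\tau>0$.
\end{prop}

\begin{proof}
Let $S$ and $R$ be as in the definition of $\prec$. Let $V_1$ be spanned by $1$ and $S$, let $V_2$ be a subframe generating $R$, and put $V=V_1+V_2$. By Lemma \ref{lem:wronski} and Lemma \ref{lem:phi}(4), we may extend scalars to $K(t)$ and so assume that $K$ is infinite.

Apply the left-right mirror image of Lemma \ref{lem:path} to the $(C(S;D),D)$-bimodule $D$, with $\xi=1$. We obtain $w_l\in V_2$ such that the elements $u_l=w_l\cdots w_1$, $0\le l<m$, are left independent over $C(S;D)$. Let $\mathbf u$ be the column that they form. By Lemma \ref{lem:wronski}, $K\langle V_1\rangle\mathbf uD=D^m$.

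Now apply Lemma \ref{lem:path} to the $(D,D)$-bimodule $D^m$, with $\xi=\mathbf u$. We obtain $v_i\in V_1$ such that, for $p_i=v_1\cdots v_i$, the columns $p_0\mathbf u,\dots,p_{m-1}\mathbf u$ are right independent. The matrix with $(l,i)$ entry $p_iu_l$ is therefore invertible. The $p_i$ commute with $E$ and the $u_l$ lie in $F$. The result follows from Lemma \ref{lem:key}(1), with $Y$ and $W'$ as in Lemma \ref{lem:cost}.
\end{proof}

Let $e\ge0$ be an integer. We call a division subalgebra $E$ of $D$ \emph{$e$-thick} if there is a subframe $V$ of $D$ with the following property: for each $\delta>0$ there is $c>0$ such that
\[ \phi_E(W,cn^e)\le\delta|W| \]
for all $W\subseteq D$ and all real $n\ge1$ with $n\,\partial_VW\le|W|$. Every division subalgebra containing an $e$-thick one is $e$-thick. Taking $\delta=1/2$ and using Lemma \ref{lem:phi}(2), we see that the existence of an $e$-thick subalgebra gives
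\begin{equation}\label{eq:iso}
|W|\ge cn^e\quad\text{whenever } W\ne0,\ n\ge1\text{ and } n\,\partial_VW\le|W|.
\end{equation}

\begin{prop}\label{prop:thick}
Let $E\subseteq F$ be division subalgebras of $D$, with $E$ being $e$-thick.
\begin{enumerate}
\item If $E\prec F$, then $F$ is $(e+1)$-thick.
\item If $F=E(x)$ is a field and $x$ is transcendental over $E$, then $F$ is $(e+1)$-thick.
\item If $E\subseteq Z(F)$ and $F$ is not locally PI, then $F$ is $(e+2)$-thick.
\end{enumerate}
In particular, a subfield of $D$ of transcendence degree at least $s$ is $s$-thick.
\end{prop}

\begin{proof}
Take a subframe $V$ that witnesses the thickness of $E$. Enlarge it to contain the subframe of Proposition \ref{prop:step} in case (1), the element $x$ in case (2), and a subframe of $F$ generating a non-PI algebra in case (3). Put $k=1$ in cases (1) and (2), and $k=2$ in case (3).

Let $0<\epsilon\le1$, suppose that $n\,\partial_VW\le|W|$, and let $m=\lceil\epsilon n\rceil$. Then $(m-1)\partial_VW\le\epsilon|W|$. We claim that
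\begin{equation}\label{eq:gain}
\phi_F(W,\epsilon m^k\tau)\le\phi_E(W,\tau)+3\epsilon|W|\qquad(\tau>0).
\end{equation}
In case (1) this follows from Proposition \ref{prop:step}. In case (2), take $v_i=x$ and $w_i=1$. In case (3), we may assume by Lemma \ref{lem:phi}(4) that $K$ is infinite, and we take $v_i,w_i\in V\cap F$ from Lemma \ref{lem:gap}. In these last two cases, with the notation of Lemma \ref{lem:cost}, the span $U$ of the $p_iu_l$ commutes with $E$ and has $\rk_EU=m^k$. Moreover $|W|-|Y|\le\epsilon|W|$ and $|W'|\le2|W|$, so Lemma \ref{lem:key}(2) gives \eqref{eq:gain}.

Now take $\tau=cn^e$, where $c$ is the constant for $E$ and $\delta=\epsilon$. We get
\[ \phi_F(W,c\epsilon^{k+1}n^{e+k})\le4\epsilon|W|, \]
so $F$ is $(e+k)$-thick. The last assertion follows from (2), since $K$ is $0$-thick by Lemma \ref{lem:phi}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
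Let $D=Q(A)$ and let $V_0$ be a subframe generating $A$. We first check that for every subframe $V$ of $D$ there is a constant $C_V$ with
\begin{equation}\label{eq:compare}
\partial_VW\le C_V\,\partial_{V_0}W\qquad\text{for all }W\subseteq D.
\end{equation}
Put $\ell_W(x)=|W+Wx|-|W|$. Then $\ell_W(x+y)$ and $\ell_W(xy)$ are at most $\ell_W(x)+\ell_W(y)$, and $\ell_W(x^{-1})=\ell_W(x)$ for $x\ne0$. So the elements $x$ for which $\ell_W(x)$ is bounded by a fixed multiple of $\partial_{V_0}W$ form a division algebra containing $V_0$. This is all of $D$, and summing over a basis of $V$ gives \eqref{eq:compare}.

For large $N$, the product of the ratios $|V_0^{j+1}|/|V_0^j|$ over $N\le j<2N$ is at most $N^{d+1}$. One of them is therefore at most $N^{(d+1)/N}$. The corresponding power of $V_0$ is a subframe $W_N\subseteq V_0^{2N}$ such that, for every fixed subframe $V$ of $D$,
\begin{equation}\label{eq:folner}
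\partial_VW_N=O\!\left(\frac{\log N}{N}\right)|W_N|.
\end{equation}
Finally, applying Proposition \ref{prop:step} to each step of the chain gives a subframe $V$ with
\begin{equation}\label{eq:chain}
\min(|W|,m^r\tau)\le\phi_{E_0}(W,m^r\tau)\le\phi_E(W,\tau)+2r(m-1)\partial_VW
\end{equation}
for all $W$, $m$ and $\tau$.

\smallskip
(1) Let $W=W_N$, $\rho=\rk_EW$ and $\tau=|W|/(4\rho)$. Then $\phi_E(W,\tau)\le|W|/4$. By \eqref{eq:folner} there is $c>0$, independent of $N$, such that the last term of \eqref{eq:chain} is at most $|W|/4$ for $m=\lceil cN/\log N\rceil$. Hence $m^r\tau\le|W|/2$; that is, $\rho\ge m^r/2$.

Let $U$ be a subframe of $A\cap E$, say $U\subseteq V_0^k$. If $x_1,\dots,x_\rho\in W$ are right independent over $E$, then the sum $\sum_i x_iU^N$ is direct. Therefore
\[ |V_0^{(k+2)N}|\ge\frac12\left(\frac{cN}{\log N}\right)^r|U^N| \]
for all large $N$, and so $\GK(K\langle U\rangle)\le d-r$.

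\smallskip
(2) and (3). If $D$ has an $e$-thick subalgebra, then \eqref{eq:iso} and \eqref{eq:folner} give $|V_0^{2N}|\ge c'(N/\log N)^e$ for some $c'>0$ and all large $N$, so $e\le d$. If $E$ has a subfield of transcendence degree at least $s$, then $E$ is $s$-thick and $E_0$ is $(s+r)$-thick, by Proposition \ref{prop:thick}. If this subfield is central in $E$ and $E$ is not locally PI, then $E$ is $(s+2)$-thick and $E_0$ is $(s+2+r)$-thick.

\smallskip
(4) Here $L$ is $(d-r)$-thick, and we enlarge $V$ so that it witnesses this as well as \eqref{eq:chain}. There are infinitely many $j$ with $|V_0^{j+1}|\le(1+(d+1)/j)|V_0^j|$, since otherwise $A$ would have GK dimension at least $d+1$. Let $W=V_0^j$ run through these powers. By \eqref{eq:compare} and the growth hypothesis, for a suitable constant multiple $n$ of $j$ we have
\[ n\,\partial_VW\le|W|\qquad\text{and}\qquad |W|=O(n^d). \]
Choose $c>0$ so that $\phi_L(W,\tau)\le|W|/8$ for $\tau=cn^{d-r}$. Choose $\epsilon>0$ with $2r\epsilon\le1/8$, and let $m=\lceil\epsilon n\rceil$.

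Suppose that $E$ has infinite left dimension over $L$, and fix an integer $M\ge1$. There are two cases. If $C(L;E)$ is infinite-dimensional over $L$, choose $U\subseteq C(L;E)$ with $\rk_LU=M$. Otherwise $E$ has infinite left dimension over $C(L;E)$. Then Lemma \ref{lem:wronski}, applied in $E$, gives $u_1,\dots,u_M\in E$ and $p_1,\dots,p_M\in L$ such that the matrix with $(l,i)$ entry $p_iu_l$ is invertible; let $U$ be the span of its entries.

In both cases take $Y=W$ and $W'=W+WU$. As $U$ is fixed, \eqref{eq:compare} gives $|W'|=(1+o(1))|W|$ as $j\to\infty$. Applying to $L\subseteq E$ part (2) of Lemma \ref{lem:key} in the first case, and part (1) in the second, we find that
\[ \phi_E(W,M\tau/8)\le\phi_L(W,\tau)+\bigl(\tfrac18+o(1)\bigr)|W|\le\tfrac38|W| \]
for large $j$. Now \eqref{eq:chain} gives $m^rM\tau/8\le|W|/2$, so $|W|\ge Mc\epsilon^rn^d/4$ for large $j$. Since $c$ and $\epsilon$ do not depend on $M$, this contradicts $|W|=O(n^d)$. Thus $E$ is finite-dimensional over $L$. Right multiplication embeds it in a matrix ring over $L$, so it is PI.
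\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zhang}]
We may assume that $m\ge1$. By Lemma \ref{lem:example}, $D_1\prec\cdots\prec D_m$, so Theorem \ref{thm:main} applies with $E=D_1$ and $r=m-1$. If $D_1$ is not locally PI, part (3) gives $m+1\le d$. Otherwise $D_1$, being finitely generated, is finite-dimensional over its centre by Posner's theorem. This centre is not algebraic over $K$, since then $D_1$ would be locally finite and hence finite-dimensional over $K$. Part (2) now gives $m\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $E=C(a;Q(A))$. By Lemma \ref{lem:example}, $E\prec Q(A)$. The centre of $E$ contains $K(a)$, which has transcendence degree $1>\GK(A)-3$. By Theorem \ref{thm:main}, $E$ is locally PI and its subfields have transcendence degree at most $2$.

Let $E'$ denote an arbitrary finitely generated division subalgebra of $E$ containing $a$, and let $Z'$ be its centre. By Posner's theorem, $[E':Z']=s^2$ for some $s$. We use Tsen's theorem in the following form: a division algebra is commutative if it is finite-dimensional over a central subfield of transcendence degree at most $1$ over an algebraically closed field.

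\smallskip
(i) If $E$ has a subfield of transcendence degree $2$, then $\GK(A)=3$ by Theorem \ref{thm:main}(2), and $E$ is PI by Theorem \ref{thm:main}(4). Otherwise every $E'$ is commutative by Tsen's theorem, and so is $E$.

\smallskip
(ii) Let $e$ and $f$ be the ramification index and residue degree of $E'$ over $Z'$. As $a\in Z'$, we have $e\le|\nu(a)|$. Let $\widehat{Z'}$ be the completion of $Z'$. The simple algebra $E'\otimes_{Z'}\widehat{Z'}$ embeds in the completion of $E'$, so it is a division algebra with the same $e$ and $f$. The fundamental equality for division algebras over a complete discretely valued field \cite[Section 13]{Re} gives $s^2=ef$.

Since $\nu$ is nontrivial on $Z'$, the residue field $\kappa$ of $Z'$ has transcendence degree at most $1$ over $K$. By Tsen's theorem the residue algebra of $E'$ is a field. It is a simple extension of $\kappa$; in characteristic $p$ this holds because $[\kappa:\kappa^p]\le p$. A lift of a primitive element has degree at least $f$ over $Z'$, so $f\le s$. Hence $s\le e\le|\nu(a)|$. This bound is independent of $E'$, so $E$ is PI of degree at most $|\nu(a)|$.

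\smallskip
(iii) Here we follow the argument of \cite{B1}. Let $\Omega$ be an algebraic closure of $K(a)$. The ring $Q(A)\otimes_K\Omega$ is a localization of $A\otimes_K\Omega$, so it is noetherian. It is free on both sides over $E\otimes_K\Omega$, so the latter is noetherian, as is its factor ring $E\otimes_{K(a)}\Omega$. Let $T$ be a simple factor ring of $E\otimes_{K(a)}\Omega$. Writing $\Omega$ as a union of finite extensions of $K(a)$ shows that $T$ is a directed union of artinian rings. Its regular elements are thus units, and Goldie's theorem gives $T\cong M_k(\Delta)$ for a division $\Omega$-algebra $\Delta$.

Each $E'$ has GK dimension at most $1$ over $K(a)$, so $\Delta$ has GK dimension at most $1$ over $\Omega$. By the Small--Warfield theorem \cite{SW} and Tsen's theorem, $\Delta$ is commutative. Since $E$ embeds in $T$, it is PI.
\end{proof}

\section{Concluding remarks}

The bounds in Theorem \ref{thm:main} cannot be improved. Let $A$ be the $n$th complex Weyl algebra, so that $d=2n$, and list its generators as $x_1,\dots,x_n,y_1,\dots,y_n$. Call $x_i$ and $y_i$ partners, and let $E_i$ be the centralizer in $Q(A)$ of the first $i$ generators. The partner of the $i$th generator $g$ lies in $E_{i-1}$. Its powers are left independent over $C(g;Q(A))$, as one sees by repeatedly taking commutators with $g$. Hence $E_i\prec E_{i-1}$. The algebra $A\cap E_r$ contains $2n-r$ of the generators, which gives equality in (1). For $r\ge n$ these generators commute, which gives equality in (2). For $r=n-1$, the algebra $E_r$ contains $x_n,y_n$ and has $x_1,\dots,x_{n-1}$ in its centre, which gives equality in (3). The case $n=2$, $r=1$, noted in \cite{B1}, shows that Theorem \ref{thm:low} fails in GK dimension $4$.

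Proposition \ref{prop:thick} holds in any division algebra $D$, so it also bounds Zhang's lower transcendence degree \cite{Z}. If $D$ has an $e$-thick subalgebra with $e\ge1$, then \eqref{eq:iso} gives $\partial_VW\ge c'|W|^{(e-1)/e}$ for some $c'>0$ and all nonzero $W$. By definition this implies $\Ld(D^{\rm op})\ge e$. Parts (2) and (3) of Theorem \ref{thm:main} thus hold in $D$, with $\Ld(D^{\rm op})$ in place of $d$. Suppose now that $D$ is finitely generated and not PI. A subfield $L$ either is algebraic over $Z(D)$ or lies in some $C(a;D)\prec D$. Applying these bounds to $D^{\rm op}$, we obtain
\[ \trdeg_KL\le\Ld(D)-1. \]
In \cite{B3} this inequality is proved with $\Ld(D)$ replaced by a two-sided invariant $\Ld^*(D)\ge\Ld(D)$.

Two problems are not settled here. First, we have not proved Zhang's conjecture for arbitrary chains. Lemma \ref{lem:key} needs elements that commute with the smaller division algebra, and a general division subalgebra may have none outside the centre of $D$. Second, we do not know whether the centralizer in Theorem \ref{thm:low} is always PI, so outside cases (i)--(iii) we answer the question in \cite{B1} only locally. By that theorem, a counterexample of GK dimension $3$ over an algebraically closed field would have to be a finitely generated domain whose growth is at most $n^{3+o(1)}$ but is not $O(n^3)$.

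\end{document}
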